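\documentclass[journal,onecolumn,11pt]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GammaL}{\operatorname{\Gamma L}}

\begin{document}

\title{No Quadratic APN Function of $\mathbb{F}_2^{10}$ with a Nontrivial Self-Equivalence Is CCZ-Equivalent to a Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellini recently classified the quadratic almost perfect nonlinear (APN) functions of $\F_2^{10}$ in 298 of the 299 types of linear self-equivalence of prime order.
They form 29 classes, and none is Carlet--Charpin--Zinoviev (CCZ) equivalent to a permutation.
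The last type, that of the canonical triplicate functions, was too large to search.
We prove, without a computer, that it contains no APN function CCZ-equivalent to a permutation either.
So if an APN permutation of $\F_2^{10}$ is CCZ-equivalent to a quadratic function, that function has no nontrivial linear self-equivalence.
We also show that every quadratic APN function of $\F_2^{10}$ outside the 29 classes has exactly one or three linear self-equivalences.
We do not decide whether such a function exists.
\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{} function $F\colon\F_2^n\to\F_2^n$ is \emph{almost perfect nonlinear} (APN) if each derivative $x\mapsto F(x+a)+F(x)$ with $a\neq0$ is 2-to-1.
Whether APN permutations exist for some even $n\ge 8$ is the \emph{big APN problem}.
For $n=6$, one was obtained by CCZ-equivalence~\cite{CCZ} from a highly symmetric quadratic function~\cite{BDMW}.
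It is natural to ask whether this can be repeated for $n=10$.

Symmetry is measured by the group $G(F)$ of \emph{linear self-equivalences}.
These are the pairs $(A,B)$ of invertible linear maps for which $F\circ A+B\circ F$ is affine.
For $n=10$, Bellini~\cite{Bellini} sorts the pairs of prime order into 299 types.
\emph{Type~64} is given by $A^2+A+I=0$ and $B=I$.
His main theorem and its corollary cover every other type.

\begin{theorem}[Bellini~\cite{Bellini}, computer-assisted]\label{thm:bellini}
A quadratic APN function of $\F_2^{10}$ that has a self-equivalence of prime order, not of type~64, is extended affine (EA) equivalent to one of 29 explicit functions.
None of these 29 functions is CCZ-equivalent to a permutation.
\end{theorem}

The exception is a large one.
Type~64 contains 16 of the 29 classes, and the best search tree reported for it has an estimated $3\cdot10^{27}$ nodes~\cite{Bellini}.
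It was the only type that could still contain a ten-bit analogue of the six-bit example.

\subsection{Contributions}
Our main result has no exceptional type in its hypothesis.

\begin{theorem}\label{thm:main}
Let $F$ be a quadratic APN function of $\F_2^{10}$ with $G(F)$ nontrivial.
\begin{enumerate}
\item[(i)] $F$ is not CCZ-equivalent to a permutation.
\item[(ii)] Either $F$ is EA-equivalent to one of the 29 functions of Theorem~\ref{thm:bellini}, or $G(F)$ has order three and is generated by a pair of type~64.
\end{enumerate}
\end{theorem}

For the other 298 types we rely on Theorem~\ref{thm:bellini}.
For type~64 we prove the following statement, which uses neither a computer nor Theorem~\ref{thm:bellini}.
The terms are defined in Section~\ref{sec:prelim}.
A permutation would require thickness at least five.

\begin{theorem}\label{thm:thick}
Every Walsh zero space of a quadratic APN function of $\F_2^{10}$ of type~64 has thickness at most four.
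\end{theorem}

The proof has three steps.
A space of thickness five gives a 5-dimensional family of bilinear forms on $\F_2^5$.
We show that all these forms are symmetric.
Then we compute the sum of $F$ over a set of 94 points in two ways, and the results differ.

We also show that EA-equivalences between APN functions of type~64 respect the $\F_4$-structure (Proposition~\ref{prop:semilinear}).
This point was left open in~\cite{Bellini}.

We do not prove the conjecture of~\cite{Bellini} that type~64 contains only the 16 known classes.
Theorem~\ref{thm:main} shows that a counterexample would not give a permutation and would have no further self-equivalence.

\subsection{Related work}
The search by self-equivalence types goes back to Beierle and Leander~\cite{BL}.
Canteaut and Perrin describe CCZ-equivalence by subspaces of Walsh zeros and introduce their thickness~\cite{CP}.
G\"olo\u{g}lu and Langevin show that Gold APN functions in even dimension are not CCZ-equivalent to permutations~\cite{GL}.
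G\"olo\u{g}lu and Pavl\r{u} treat further families~\cite{GP}.
Budaghyan, Ivkovic and Kaleyski prove the same for all quadratic 3-to-1 APN functions when $4\mid n$~\cite{BIK}.

In dimension ten, the non-bent components alone cannot decide the question.
For $x^3$ they contain complementary subspaces of dimension five.
Bellini decides such cases by computer, one function at a time, with his projection test~\cite{BelliniCCZ}.
That test describes a Walsh zero space by two subspaces and a bilinear map.
The data $(C,U,\lambda)$ of Section~\ref{sec:reduction} are a special case of this description.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:reduction} derives the family of bilinear forms in every even dimension.
Sections~\ref{sec:nonsym} and~\ref{sec:sym} prove Theorem~\ref{thm:thick}.
Section~\ref{sec:results} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists what remains open.

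\section{Preliminaries}\label{sec:prelim}

Throughout, $n=2m\ge4$ and $F\colon X\to Y$ is quadratic, where $X$ and $Y$ have dimension $n$.
Dimensions and linear maps are over $\F_2$ unless stated otherwise.
A \emph{plane} is a linear subspace of dimension two.

\subsection{Triplicate functions}
The \emph{polar form} of $F$ is $\beta(x,y)=F(x+y)+F(x)+F(y)+F(0)$.
It is alternating and bilinear, and it determines $F$ up to an affine map.
The function is APN if and only if $\beta(a,\cdot)$ has kernel $\{0,a\}$ for all $a\neq0$.
The pair $(A,B)$ lies in $G(F)$ if and only if $\beta(Ax,Ay)=B\beta(x,y)$ for all $x,y$.
For $c\in Y^*$, let $R_c\subseteq X$ be the radical of $c\cdot\beta$.

Let $\omega$ generate $\F_4^*$.
We call $F$ \emph{triplicate} if $X=\F_4^m$ and $\beta(\omega x,\omega y)=\beta(x,y)$ for all $x,y$.
Up to EA-equivalence, these are the quadratic canonical triplicate functions of~\cite{BIK}.
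For $m=5$ they form type~64.
Since $\beta(y,\omega x)=\beta(x,\omega^2y)$, we have
\begin{equation}\label{eq:polar}
\beta(x,\omega y)+\beta(y,\omega x)=\beta(x,y).
\end{equation}
So $x\mapsto\beta(x,\omega x)$ has polar form $\beta$.
After adding an affine map, we may and do assume that
\[
F(x)=\beta(x,\omega x).
\]
Then $c\cdot F(x)=h_c(x,x)$ for the Hermitian form
$h_c(x,y)=\omega\,(c\cdot\beta(x,\omega y))+\omega^2\,(c\cdot\beta(y,\omega x))$.
The trace of $h_c$ is $c\cdot\beta$, so its radical is $R_c$.

The next lemma is known; see~\cite{BIK,KKK}, and~\cite{BGKV} for the partition into radicals.
We include a proof.

\begin{lemma}\label{lem:basic}
Let $F$ be a triplicate APN function.
\begin{enumerate}
\item[(i)] $F(x)=F(y)$ if and only if $y\in\{x,\omega x,\omega^2x\}$.
\item[(ii)] Each $a\neq0$ lies in $R_c$ for exactly one $c\neq0$, and $c\cdot F$ vanishes on $R_c$.
\item[(iii)] If $c\neq0$ and $R_c$ contains $a\neq0$, then $R_c=\F_4a$ and $\sum_x(-1)^{c\cdot F(x)}=(-2)^{m+1}$.
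\end{enumerate}
\end{lemma}

\begin{proof}
For $a\neq0$, the vector $F(x+a)+F(x)=\beta(a,x+\omega a)$ is zero exactly when $x\in\{\omega a,\omega^2a\}$.
This gives (i).
Part (ii) holds because the image of $\beta(a,\cdot)$ is a hyperplane and contains $F(a)$.

For (iii), let $r$ be the $\F_4$-dimension of $R_c$, and put $\tau_c=(-2)^r$.
Diagonalizing $h_c$ gives $\sum_x(-1)^{c\cdot F(x)}=(-2)^{m-r}4^r=(-2)^m\tau_c$.
Since $F^{-1}(0)=\{0\}$, we get $\sum_{c\neq0}\tau_c=0$.
By (ii), $\sum_{c\neq0}(\tau_c^2-1)=2^n-1$.
Hence $\sum_{c\neq0}(\tau_c-1)(\tau_c+2)=0$.
No term is negative, so $\tau_c\in\{1,-2\}$ for all $c\neq 0$.
\end{proof}

\subsection{Permutations}
A \emph{Walsh zero space} of $F$ is an $n$-dimensional subspace $Z\subseteq X^*\times Y^*$ such that $\ell+c\cdot F$ is balanced for each nonzero $(\ell,c)\in Z$.
Its \emph{thickness} is the dimension of its projection to $Y^*$.
The possible thicknesses are invariant under EA-equivalence.
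A function is CCZ-equivalent to a permutation if and only if it has two complementary Walsh zero spaces~\cite{BDMW,CP}.
Their projections span $Y^*$, so one of them has thickness at least $m$.

\subsection{Boolean functions}
We use the following facts on Reed--Muller codes~\cite[Ch.~13 and~15]{MS}.
A Boolean function on $\F_2^k$ has odd weight if and only if it has degree $k$.
The code $\mathrm{RM}(2,5)$ of functions of degree at most two on $\F_2^5$ is self-dual, and its weights are multiples of four.
Its minimum weight is eight.
Its words of weight eight are the indicators of the affine subspaces of dimension three.

\section{Walsh zero spaces of triplicate functions}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
Let $F$ be a triplicate APN function, and let $C\subseteq Y^*$ be the projection of a Walsh zero space.
Then $\dim C\le m$.
If $\dim C=m$, then $m$ is odd and the following hold.
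\begin{enumerate}
\item[(i)] There are a subspace $U$ with $X=U\oplus\omega U$, a bijection $u\colon C\to U$ with $u(0)=0$, and a bilinear form $\lambda$ on $C\times U$ such that
\begin{equation}\label{eq:lambda}
R_c\cap U=\{0,u(c)\}\quad\text{and}\quad\lambda(c,u(c))=1\qquad\text{for all }c\in C\setminus\{0\}.
\end{equation}
\item[(ii)] The set $S=F^{-1}(C^\perp)$ has $3\cdot2^m-2$ elements, and $\sum_{z\in S}F(z)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the Walsh zero space.
Then $Z\cap(X^*\times0)=U^\perp\times0$ for a subspace $U$ with $\dim U=\dim C$.
Choose a linear map $c\mapsto\lambda_c$ with $(\lambda_c,c)\in Z$, and put $\lambda(c,x)=\lambda_c(x)$.

Let $c\in C\setminus\{0\}$, and suppose that $\lambda_c$ vanishes on $R_c\cap U$.
Then some $\ell\in\lambda_c+U^\perp$ vanishes on $R_c$.
So the quadratic form $\ell+c\cdot F$ vanishes on its radical, and it is not balanced.
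This contradicts $(\ell,c)\in Z$.
So we can choose $u(c)\in R_c\cap U$ with $\lambda(c,u(c))=1$.

By Lemma~\ref{lem:basic}(ii), these vectors are distinct.
Since $|C|=|U|$, they exhaust $U\setminus\{0\}$, and $R_c\cap U=\{0,u(c)\}$.
The vector $\omega u(c)$ lies in $R_c$, so it is not in $U$.
Hence $U\cap\omega U=0$.
This gives $\dim C\le m$ and part (i).

Now let $\dim C=m$. By Lemma~\ref{lem:basic}(iii),
\[
|S|=2^{-m}\sum_{c\in C}\sum_x(-1)^{c\cdot F(x)}=2^m+(-1)^{m+1}\,2\,(2^m-1).
\]
For even $m$ this is negative, so $m$ is odd and $|S|=1+3(2^m-1)$.
By Lemma~\ref{lem:basic}(i), every nonzero vector of $C^\perp$ must then have three preimages.
So $\sum_{z\in S}F(z)=\sum_{w\in C^\perp}w=0$.
\end{proof}

The count of $S$ is an instance of the Delsarte--Hoffman clique bound.
For even $m$ it recovers the result of~\cite{BIK} for these functions.

Assume that $\dim C=m$.
For $c\in C$, define two bilinear forms on $U$ by
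\[
P_c(x,y)=c\cdot\beta(x,\omega y),\qquad\alpha_c(x,y)=c\cdot\beta(x,y).
\]
Both depend linearly on $c$.
By~\eqref{eq:polar}, $\alpha_c=P_c+P_c^\top$.
Since $X=U\oplus\omega U$, a vector $x\in U$ lies in $R_c$ if and only if $\alpha_c(x,\cdot)=P_c(x,\cdot)=0$.
So
\begin{equation}\label{eq:kernel}
\{x\in U: P_c(x,\cdot)=P_c(\cdot,x)=0\}=\{0,u(c)\}\qquad\text{for all }c\in C\setminus\{0\}.
\end{equation}
In particular, $u(c)$ lies in the radical of $\alpha_c$.

\section{Excluding non-symmetric forms}\label{sec:nonsym}

In this section $m=\dim C=5$.
We prove that $\alpha_c=0$ for all $c\in C$.
Each $\alpha_c$ is alternating, so it has rank $0$, $2$ or $4$.

\subsection{A lemma in dimension four}

\begin{lemma}\label{lem:four}
Let $E$ have dimension four, and let $u$ be a permutation of $E\setminus\{0\}$.
Suppose that some bilinear form on $E$ takes the value $1$ at all pairs $(x,u(x))$.
Then the bilinear forms that vanish at all these pairs form a space of dimension at most five.
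\end{lemma}

\begin{proof}
Put $t_x=x\otimes u(x)$.
We must show that these 15 tensors span a space of dimension at least 11.

Call a nonempty set $D\subseteq E\setminus\{0\}$ a \emph{relation} if $\sum_{x\in D}t_x=0$.
By the hypothesis, a relation has even size.
By Sylvester's rank inequality, it satisfies $\dim\langle D\rangle+\dim\langle u(D)\rangle\le|D|$.
This excludes $|D|=2$ and $|D|=4$.

Suppose that the span has dimension at most ten.
Let $\ell\in E^*$ be nonzero, and apply it to the first tensor factor.
This kills the seven $t_x$ with $\ell(x)=0$.
It maps the other eight to distinct nonzero vectors, which span $E$.
So the seven tensors are dependent, and $\ker\ell$ contains a relation of size six.
Let $x(\ell)$ be the remaining nonzero vector of $\ker\ell$. Then
\[
\sum_{x\in\ker\ell\setminus\{0\}}t_x=t_{x(\ell)}.
\]
Choose $\ell_1\neq0$, and then $\ell_2$ with value $1$ at $x(\ell_1)$.
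Choose $\ell_3\neq\ell_1+\ell_2$ with value $1$ at $x(\ell_1)$ and at $x(\ell_2)$.
Then $x(\ell_1)$, $x(\ell_2)$, $x(\ell_3)$ are distinct, and $\ell_4=\ell_1+\ell_2+\ell_3$ is nonzero.
Every $x$ satisfies $\ell_i(x)=0$ for an even number of indices $i$.
So $\sum_{i=1}^4t_{x(\ell_i)}=0$.
This gives a relation of size two or four, a contradiction.
\end{proof}

\subsection{Forms of rank four}

\begin{lemma}\label{lem:rank4}
No $\alpha_c$ has rank four.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $c$ for which $\alpha_c$ has rank four, and suppose that $\Sigma\neq\emptyset$.
Let $p(c)\in U$ be the vector of the five principal $4\times4$ Pfaffians of $\alpha_c$.
The map $p$ has degree at most two.
It equals $u$ on $\Sigma$ and vanishes elsewhere.
By~\eqref{eq:lambda}, the indicator of $\Sigma$ is $\lambda(c,p(c))$, which has degree at most three.
So $|\Sigma|$ is even and $\sum_{c\in\Sigma}c=0$.

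Put $\Xi=u(\Sigma)$.
For $\ell\in U^*$, let $w_\ell$ be the number of $x\in\Xi$ with $\ell(x)=1$.
This is the weight of $\ell\circ p\in\mathrm{RM}(2,5)$.
So $4\mid w_\ell$ and $w_\ell\neq4$.
The number of $x\in\Xi$ with $\ell(x)=\ell'(x)=1$ is $(w_\ell+w_{\ell'}-w_{\ell+\ell'})/2$, which is even.
So the indicator $Q$ of $\Xi$ is orthogonal to $\mathrm{RM}(2,5)$.
Hence $Q$ has degree at most two, and $Q(0)=0$.

For $\ell\neq0$ we have $\sum_x(-1)^{Q(x)+\ell(x)}=4w_\ell-2|\Xi|$.
So these sums are congruent modulo 16.
If the polar form of $Q$ had rank four, the values $0$ and $\pm8$ would both occur.
So, in suitable coordinates, $Q$ is one of
\[
x_1x_2,\qquad x_1x_2+x_3,\qquad x_1x_2+x_1+x_2,\qquad x_1.
\]
The first has $w_{x_3}=4$ and the second has $w_{x_1+x_2+x_3}=4$.
Two cases remain.

\emph{Case $\Xi=U\setminus E$ with $\dim E=3$.}
For $a\notin E$, let $C_a=\{c\in C:\alpha_c(a,\cdot)=0\}$.
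This subspace contains exactly one element of $\Sigma$, namely $u^{-1}(a)$.
So some coordinate of $p$ has weight one on $C_a$, which forces $\dim C_a\le2$.

Let $c_1,\dots,c_7$ be the nonzero vectors of $C\setminus\Sigma$.
Their sum is zero.
Since $\dim C=5$, a nonempty proper subset also sums to zero, and so does its complement.
The sizes of these two sets must be three and four.
So we may assume that $c_1+c_2+c_3=0$ and $c_4+c_5+c_6+c_7=0$.

Suppose that $c=c_4+c_5=c_6+c_7$ lies in $\Sigma$.
The radicals of $\alpha_{c_4}$ and $\alpha_{c_5}$ have dimension at least three, so they share a nonzero vector.
It lies in the radical of $\alpha_c$, so it is $a=u(c)$.
The same holds for $c_6$ and $c_7$.
Then $C_a$ contains $c_4,\dots,c_7$, which contradicts $\dim C_a\le2$.
So $c_4+c_5\notin\Sigma$, and therefore $c_4+c_5\in\{c_1,c_2,c_3\}$.
The same holds for $c_4+c_6$ and $c_4+c_7$.
Hence $C\setminus\Sigma$ is a subspace.

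If $c_i\in C_a$ for some $a\notin E$, then $u^{-1}(a)+c_i$ is a second element of $C_a\cap\Sigma$.
This is impossible.
So the radical of each $\alpha_{c_i}$ lies in $E$, and thus equals $E$.
There is only one nonzero alternating form on $U/E$.
So $\alpha_{c_1}=\alpha_{c_2}$ and $\alpha_{c_3}=0$, a contradiction.

\emph{Case $\Xi=U\setminus E$ with $\dim E=4$.}
Every affine hyperplane of $\Xi$ has the form $\{x\in\Xi:\ell(x)=1\}$.
Its preimage under $u$ is the support of $\ell\circ p$.
It has eight points, so it is an affine subspace.
Taking intersections, we see that $u^{-1}$ maps the 2-dimensional affine subspaces of $\Xi$ to affine subspaces.
So $u^{-1}$ is affine on $\Xi$.
It is injective and nonzero there, so it extends to a linear isomorphism $U\to C$.
We identify $C$ with $U$ by this map.
Then $u(c)=c$ for $c\notin E$, and $u$ permutes $E\setminus\{0\}$.

Fix $e\notin E$.
Let $c\in E$ and $x\in U$.
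Applying~\eqref{eq:kernel} to $e$ and to $e+c$ gives
\begin{equation}\label{eq:polarize}
P_c(c,x)=P_e(c,x)+P_c(e,x),\qquad P_c(x,c)=P_e(x,c)+P_c(x,e).
\end{equation}
The right-hand sides are linear in $c$.
So $P_c(c',x)=P_{c'}(c,x)$ and $P_c(x,c')=P_{c'}(x,c)$ for $c,c'\in E$.
Thus $P_c(x,y)$ is symmetric in its three arguments on $E\times E\times E$.

Let $N$ be the restriction of $P_e$ to $E\times E$.
Let $c,y\in E$ with $c\neq0$, and suppose that $P_c(y,E)=0$.
Then~\eqref{eq:polarize} with $x=y$ gives $P_c(e,y)=N(c,y)$ and $P_c(y,e)=N(y,c)$.
So, for all $c,y\in E$ with $c\neq0$, condition~\eqref{eq:kernel} reads
\begin{equation}\label{eq:onE}
y\in\{0,u(c)\}\iff P_c(y,E)=0\ \text{ and }\ N(c,y)=N(y,c)=0.
\end{equation}
Therefore $N$, $N^\top$ and the forms $P_x|_{E\times E}$ with $x\in E$ vanish at all pairs $(c,u(c))$ with $c\in E$.

For $x\in E\setminus\{0\}$, the form $P_x|_{E\times E}$ is symmetric and degenerate.
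It is nonzero, since otherwise the right-hand side of~\eqref{eq:onE} with $c=x$ would have at least four solutions $y$.
So these forms span a space of dimension four.
The form $N+N^\top=\alpha_e|_{E\times E}$ is symmetric and nondegenerate, because $\alpha_e$ has radical $\{0,e\}$.
The form $N$ is not symmetric.
So altogether we have six independent forms.
By~\eqref{eq:lambda}, this contradicts Lemma~\ref{lem:four}.
\end{proof}

\subsection{Forms of rank two}

\begin{proposition}\label{prop:symmetric}
For all $c\in C$ we have $\alpha_c=0$, that is, $P_c$ is symmetric.
\end{proposition}

\begin{proof}
Suppose not.
Then at least 16 of the $\alpha_c$ are nonzero.
By Lemma~\ref{lem:rank4}, each of these has the form $\ell\wedge\ell'$, and any two of the planes $\langle\ell,\ell'\rangle\subseteq U^*$ intersect nontrivially.
So the planes share a nonzero vector, or they lie in a common 3-dimensional space.
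In the first case, 16 of the vectors $u(c)$ with $c\neq0$ lie in one hyperplane, which is impossible.
So there is a plane $K\subseteq U$ contained in the radicals of all $\alpha_c$.

\emph{The forms attached to $K$.}
Alternating forms on the 3-dimensional space $U/K$ correspond linearly to its vectors, and a nonzero form corresponds to the vector that spans its radical.
So there is a nonzero linear map $c\mapsto\bar c$ from $C$ to $U/K$ with $u(c)+K=\bar c$ whenever $\bar c\neq0$.
Since $u$ is injective, the fibers of this map have at most four elements.
So the map is onto, its kernel is a plane, and $u$ maps this kernel onto $K$.

A bijection between planes that fixes $0$ is linear.
We use $u$ to identify the kernel with $K$.
For $k\in K\setminus\{0\}$, the form $P_k$ is symmetric with radical $\{0,k\}$.
Let $[\cdot,\cdot]$ be the nonzero alternating form on $K$.
The bilinear map $(k,k')\mapsto P_k(k',\cdot)$ vanishes for $k=k'$.
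So
\[
P_k(k',x)=[k,k']\,\gamma(x)\qquad(k,k'\in K,\ x\in U)
\]
for some nonzero $\gamma\in U^*$.
Taking $x=k$ shows that $\gamma$ vanishes on $K$.

\emph{The other cosets.}
For $c\notin K$ we have $u(c+k)=u(c)+T_ck$ with $T_c\in\GL(K)$.
Expanding $P_{c+k}(u(c+k),x)=0$ gives
\begin{equation}\label{eq:coset}
P_c(T_ck,x)+P_k(u(c),x)+[k,T_ck]\,\gamma(x)=0.
\end{equation}
For $x\in\ker\gamma$, the form $P_k(\cdot,x)$ is defined on $U/K$, and~\eqref{eq:coset} becomes
\begin{equation}\label{eq:coset2}
P_c(T_ck,x)=P_k(\bar c,x).
\end{equation}
In particular, $P_c(T_ck,k')=\gamma(\bar c)\,[k,k']$ for $k'\in K$.
So $P_c|_{K\times K}$ is zero whenever $\gamma(\bar c)=0$; this also holds for $c\in K$.
By linearity, $P_c|_{K\times K}$ is the same for all $c$ with $\gamma(\bar c)=1$.
So these $c$ have the same $T_c$, say $T$.
They span $C$, so $P_c(Tk,x)=P_k(\bar c,x)$ for all $c\in C$ and $x\in\ker\gamma$.

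Now take any $c\notin K$ and $k\in K$, and put $k'=k+T^{-1}T_ck$.
By the last identity and~\eqref{eq:coset2}, the form $P_{k'}(u(c),\cdot)$ vanishes on $\ker\gamma$.
So it is $0$ or $\gamma$.
If $k'\neq0$, it therefore equals $P_{k'}(y,\cdot)$ for some $y\in K$.
Then $u(c)+y\in\{0,k'\}$, which contradicts $u(c)\notin K$.
So $T_c=T$ for all $c\notin K$.

\emph{Conclusion.}
Choose $e$ with $\gamma(e)=1$.
By~\eqref{eq:coset},
\[
P_k(u(c),e)=P_c(Tk,e)+[k,Tk]\qquad(c\notin K).
\]
The right-hand side is affine in $c$.
The linear forms $P_k(\cdot,e)$ restrict to all linear forms on $K$, and $u(c)+K=\bar c$ is linear in $c$.
So $u$ agrees outside $K$ with an affine map $\hat u\colon C\to U$.
The function $1+\lambda(c,\hat u(c))$ lies in $\mathrm{RM}(2,5)$.
It equals $1$ at $c=0$, and by~\eqref{eq:lambda} it vanishes outside $K$.
So its weight is between one and four, a contradiction.
\end{proof}

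\section{The symmetric case}\label{sec:sym}

We keep $m=\dim C=5$.
Now $P_c$ is symmetric, with radical $\{0,u(c)\}$ for $c\neq0$.
Note that $x\mapsto P_c(x,x)$ is linear.

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
There are a decomposition $U=E\oplus\langle a\rangle$ with $a\neq0$, a nondegenerate alternating form $J$ on $E$, a linear surjection $v\colon C\to E$ with kernel $\{0,c_0\}$, and a map $\rho\in\GL(E)$ such that $P_{c_0}|_{E\times E}=J$ and
\[
P_c(a,a)=0,\qquad P_c(x,x)=J(v(c),x),\qquad P_c(x,a)=J(\rho v(c),x)
\]
for all $c\in C$ and $x\in E$.
Moreover, either $\rho=I$ or $\rho+I$ is invertible.
\end{lemma}

\begin{proof}
For $x\neq0$, exactly one nonzero $c$ has $P_c(x,\cdot)=0$.
So the pairing $(c,y)\mapsto P_c(x,y)$ has rank four.
Hence there is a unique $y\neq0$ with $P_c(x,y)=0$ for all $c$.
The map $x\mapsto y$ is an involution on 31 vectors, so it fixes some $a$.
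Thus $P_c(a,a)=0$ for all $c$.

Take a basis $e_1,\dots,e_4,a$ of $U$, and let $E=\langle e_1,\dots,e_4\rangle$.
Define linear forms on $C$ by
\[
d_i(c)=P_c(e_i,e_i),\qquad s_i(c)=P_c(e_i,a),\qquad N_{jk}(c)=P_c(e_j,e_k).
\]
The adjugate of the matrix of $P_c$ is $u(c)u(c)^\top$.
So the coordinates $u_1,\dots,u_5$ of $u$ are the principal $4\times4$ minors.
In the determinant of a symmetric matrix over $\F_2$, the terms of a permutation and of its inverse cancel unless it is an involution.
Since also $t^2=t$ on $\F_2$, we get
\begin{equation}\label{eq:minors}
u_i=\sum_{l\neq i}s_l\,(d_jd_k+N_{jk})\quad(i\le4),\qquad u_5=d_1d_2d_3d_4+(\text{degree}\le3).
\end{equation}
In each summand, $\{i,j,k,l\}=\{1,2,3,4\}$.

The function $\lambda(c,u(c))$ has weight 31, hence degree five.
So $u$ has a coordinate of degree four.
By~\eqref{eq:minors}, $d_1,\dots,d_4$ are linearly independent.
Let $c_0$ be their common nonzero zero, and complete them to coordinates $d_1,\dots,d_4,\epsilon$ on $C$.
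The identity $P_c(u(c),u(c))=0$ says that $\sum_{i\le4}d_iu_i=0$.
By~\eqref{eq:minors}, the coefficient of $\epsilon\prod_{j\neq l}d_j$ in this sum is $s_l(c_0)$.
So $s_l(c_0)=0$ for all $l$, that is, $u(c_0)=a$.
Hence $J=P_{c_0}|_{E\times E}$ is alternating and nondegenerate.

The linear maps $C\to E^*$ given by $(d_i)$ and by $(s_i)$ both have kernel $\{0,c_0\}$.
This gives $v$ and $\rho$ as in the statement.

Let $\xi(c)$ be the $E$-component of $u(c)$.
By~\eqref{eq:minors}, $u_i(c+c_0)+u_i(c)=\sum_{l\neq i}J_{jk}\,s_l(c)$.
The matrix with zero diagonal and $(i,l)$-entry $J_{jk}$ is $J^{-1}$.
So
\begin{equation}\label{eq:xi}
\xi(c)+\xi(c+c_0)=\rho v(c).
\end{equation}
Write $v=v(c)=v(c+c_0)$.
From $P_c(u(c),u(c))=P_c(u(c),a)=0$ we see that $\xi(c)$ is $J$-orthogonal to $v$ and to $\rho v$.
The same holds for $\xi(c+c_0)$.
So~\eqref{eq:xi} gives $J(v,\rho v)=0$ for all $v\in E$.
Thus $J(\cdot,(\rho+I)\cdot)$ is alternating, and $\rho+I$ has even rank.

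Suppose that this rank is two.
Then 12 vectors $v$ satisfy $\rho v\neq v$.
For each of them, $\langle v,\rho v\rangle$ is a totally isotropic plane, so it is its own orthogonal.
Hence it contains $\xi(c)$ and $\xi(c+c_0)$.
These two vectors are nonzero, because $c\notin\{0,c_0\}$.
By~\eqref{eq:xi}, they are $v$ and $v+\rho v$ in some order.
So at least 12 elements of $C$ have $\xi(c)\in\Img(\rho+I)\setminus\{0\}$.
But only six vectors of $U$ have their $E$-component in this set.
This contradicts the injectivity of $u$.
\end{proof}

\subsection{Summing over $S$}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
By Proposition~\ref{prop:reduction}, the thickness is at most five.
Suppose that it is five.
Then Proposition~\ref{prop:symmetric} and Lemma~\ref{lem:normal} apply.
For $x,y\in U$, the vector $x+\omega y$ lies in $S$ if and only if
\begin{equation}\label{eq:special}
P_c(x,x)+P_c(y,y)+P_c(x,y)=0\qquad\text{for all }c\in C.
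\end{equation}
By Lemma~\ref{lem:normal}, the solutions with $x,y$ linearly dependent give $0$, $a$, $\omega a$ and $\omega^2a$.
For independent $x,y$, condition~\eqref{eq:special} is unchanged by $x\leftrightarrow y$ and by $y\mapsto x+y$.
So it depends only on the plane $\langle x,y\rangle$.
Call the plane \emph{special} if the condition holds.
A plane has six ordered bases, and $|S|=94=4+6\cdot15$.
So there are exactly 15 special planes.

By~\eqref{eq:polar}, $F(x+\omega y)+F(y+\omega x)=\beta(x,y)$.
This value is the same for the three unordered bases of a plane.
View $\beta$ as a linear map on $\bigwedge^2U$, and let $\Omega$ be the sum of $x\wedge y$ over the special planes $\langle x,y\rangle$.
Proposition~\ref{prop:reduction}(ii) gives
\begin{equation}\label{eq:sum}
0=\sum_{z\in S}F(z)=F(a)+\beta(\Omega).
\end{equation}

We claim that $\Omega=a\wedge w$ for some $w\in U$.
For $x\in E\setminus\{0\}$, the plane $\langle x,a\rangle$ is special if and only if $J((\rho+I)v,x)=0$ for all $v\in E$.

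\emph{Case $\rho=I$.}
All 15 planes through $a$ are special.
So there are no others, and the claim follows.

\emph{Case $\rho+I$ invertible.}
No special plane contains $a$.
So each one has a basis $x+ta$, $y+t'a$ with $x,y\in E$ independent and $t,t'\in\F_2$.
Condition~\eqref{eq:special} becomes
\[
P_c(x,x)+P_c(y,y)+P_c(x,y)=J(\rho v(c),\,t'x+ty)\qquad\text{for all }c\in C.
\]
Taking $c=c_0$ gives $J(x,y)=0$.
Since $\rho v(c)$ runs through all of $E$, the pair $(t,t')$ is determined by $x$ and $y$.
So the special planes project to distinct totally isotropic planes of $(E,J)$.
There are exactly 15 such planes, so each of them occurs once.

Consider the 5-dimensional kernel of $J$ in $\bigwedge^2E$.
The bivectors of the 15 totally isotropic planes are the nonzero zeros of the Pfaffian on this space.
The zeros of a quadratic form $q$ on $\F_2^5$ sum to zero, since the map $z\mapsto(1+q(z))\,z$ has degree at most three.
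So $\Omega$ projects to zero in $\bigwedge^2E$.
This proves the claim.

Now~\eqref{eq:sum} reads $\beta(a,\omega a+w)=0$.
But $\omega a+w\notin U$, so $\omega a+w\notin\{0,a\}$.
This contradicts the APN property.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Equivalences of triplicate functions}
For a triplicate function $F$, let $V(F)=\{c\cdot F:c\in Y^*\}$ be its space of Hermitian forms.

\begin{proposition}\label{prop:semilinear}
Let $F$ and $F'$ be triplicate APN functions on $\F_4^m$, with polar forms $\beta$ and $\beta'$.
If $\beta'(Lx,Ly)=M\beta(x,y)$ for invertible linear maps $L$ and $M$, then $L\in\GammaL(m,4)$.
So $F$ and $F'$ are EA-equivalent if and only if $V(F)$ and $V(F')$ lie in the same orbit of $\GammaL(m,4)$.
\end{proposition}

\begin{proof}
The map $L$ sends the radicals of the components of $F$ to those of $F'$.
By Lemma~\ref{lem:basic}, it permutes the subspaces $\F_4x$.
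So $L\omega x\in\{\omega Lx,\omega^2Lx\}$ for every $x$.
A vector space is not the union of two proper subspaces, so $L\omega=\omega L$ or $L\omega=\omega^2L$.
In both cases $F'(Lx)=\beta'(Lx,\omega Lx)=MF(x)$, so $L$ carries one space of forms to the other.
Conversely, two functions whose spaces lie in one orbit differ by invertible linear maps on the input and the output.
\end{proof}

In particular, the switching search of~\cite{Bellini} lost nothing by starting from one space $V(F)$ in each class.

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G(F)$ has an element of prime order.
If some such element is not of type~64, both claims follow from Theorem~\ref{thm:bellini}.
So assume that all elements of prime order are of type~64.
Then $F$ is triplicate in suitable coordinates.
By Theorem~\ref{thm:thick}, it has no Walsh zero space of thickness five or more.
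This proves (i).

By Cauchy's theorem, $G(F)$ is a 3-group.
Let $(A,I)$ be an element of order three.
It defines an $\F_4$-structure for which $F$ is triplicate.
By Lemma~\ref{lem:basic}, both $\langle x,Ax\rangle$ and $\langle x,\omega x\rangle$ are the radical through $x$.
As in the previous proof, $A=\omega$ or $A=\omega^2$.
So $G(F)$ has a unique subgroup of order three.

If $|G(F)|>3$, then $G(F)$ has a subgroup of order nine, which must be cyclic.
A generator $(A,B)$ satisfies $A^3\in\{\omega,\omega^2\}$, so $A^6+A^3+I=0$.
The polynomial $x^6+x^3+1$ is irreducible over $\F_2$, so six divides ten.
This is false, and (ii) follows.
\end{proof}

\subsection{Consequences}
The same method covers dimension six, which gives the following range.
The cases $n=4,8,12$ are due to~\cite{BIK}.

\begin{corollary}
For even $n$ with $4\le n\le12$, no quadratic canonical triplicate APN function of $\F_2^n$ is CCZ-equivalent to a permutation.
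\end{corollary}

\begin{proof}
By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:thick}, only $m=\dim C=3$ is left.
The function $\lambda(c,u(c))$ has degree three, so $u$ is not linear.
If some $\alpha_c$ is nonzero, the argument of Proposition~\ref{prop:symmetric} with $K=0$ shows that $u(c)=\bar c$ is linear.
So all $P_c$ are symmetric.

Choose $a$ and a basis $e_1,e_2,a$ as in Lemma~\ref{lem:normal}.
Then $u=(s_2,\,s_1,\,d_1d_2+N_{12})$, so $d_1$ and $d_2$ are independent.
The identity $d_1s_2+d_2s_1=0$ forces $(s_1,s_2)=(0,0)$ or $(s_1,s_2)=(d_1,d_2)$.
The first is impossible, since $u$ is onto.
So the three planes through $a$ are special.
They are the only ones, because $|S|=22=4+6\cdot3$.
Now~\eqref{eq:sum} gives the same contradiction as before.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A quadratic APN function of $\F_2^{10}$ with a nontrivial linear self-equivalence, of any type, is not CCZ-equivalent to a permutation.
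For the type that resisted search, the proof needs no list of the functions.

Three questions remain open.
The first is whether type~64 contains more than 16 classes.
By Theorem~\ref{thm:main}, any class outside the 29 would have exactly three self-equivalences.
The second is whether a quadratic APN function of $\F_2^{10}$ with trivial $G(F)$ can be CCZ-equivalent to a permutation.
The third is whether Theorem~\ref{thm:thick} has an analogue for $n\equiv2\pmod4$ with $n\ge14$.
Proposition~\ref{prop:reduction} holds in these dimensions, but Sections~\ref{sec:nonsym} and~\ref{sec:sym} use $m=5$ throughout.

\end{document}
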